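\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbf{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\begin{document}
\title{A short computation of the quantum cohomology of the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
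\maketitle

\begin{abstract}
We give a short proof of the formula of Okounkov and Pandharipande for quantum multiplication by the divisor class on the Hilbert scheme of points of $\C^2$. A polynomial in the cotangent line class is inserted so that, in each degree, a single stable map survives in the localization formula. Reduced obstruction theories, broken curves, and quantum groups are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Hilb_n$ be the Hilbert scheme of ideals $\cI\subset\C[x,y]$ with $n$-dimensional quotient. It is a nonsingular holomorphic symplectic variety of dimension $2n$, on which the torus $T=(\C^*)^2$ acts through its action on the plane. The quotients form a vector bundle $\cO/\cI$ with ample determinant, and we set
$$
D=c_1(\cO/\cI)\,.
$$

Okounkov and Pandharipande \cite{OP} found a closed formula for the operator $\MM_D$ of $T$-equivariant small quantum multiplication by $D$. The formula, stated as Theorem \ref{T1} below, determines the quantum ring. We prove it here from the classical geometry and cohomology of $\Hilb_n$ and from general properties of the ordinary virtual class: deformation invariance, the divisor equation, the topological recursion relation, and localization.

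Let $t_1,t_2$ be the tangent weights of $\C^2$ at the origin, and let
$$
\hbar=t_1+t_2\,.
$$
Virtual classes of positive degree are divisible by $\hbar$. A dimension count then leaves one unknown rational number for each $n$ and each degree $d$. This number can be read off, modulo $\hbar^2$, from the $2$-point invariant joining the fixed points
$$
(x^n,y)\quad\text{and}\quad(x^{n-1},xy,y^2)\,.
$$

The localization formula for the invariant has many terms, and the $T$-invariant curves of $\Hilb_n$ are not isolated. We avoid these terms by two observations about the cotangent line class $\psi$ at the first marking.
\begin{enumerate}
\item[(i)] Modulo $\hbar^2$, inserting $\psi$ multiplies the invariant by a scalar $u$.
\item[(ii)] There is only one $T$-fixed map at which the weight of $\psi$ is congruent to $u$ modulo $\hbar$, namely the $d$-fold cover of a line.
\end{enumerate}
We may therefore insert, at no cost, a polynomial in $\psi$ which vanishes on every other fixed locus. What remains is one product of weights.

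\subsection{Relation to earlier work}

From \cite{OP} we keep the reduction to one number by additivity, the choice of the two fixed points, and the line joining them. The proof in \cite{OP} constructs reduced and doubly reduced obstruction theories from Ran's semiregularity theorem. It then localizes with respect to the antidiagonal subtorus, indexes the fixed loci by trees, proves that broken maps contribute zero, and classifies the unbroken chains. Here Lemma \ref{Ldiv} replaces the obstruction theories, and Lemmas \ref{Lpsi} and \ref{Lgap}, which are (i) and (ii), replace the analysis of broken and unbroken maps.

Maulik and Okounkov \cite{MO} gave a second proof as part of their theory of quiver varieties. It uses stable envelopes, $R$-matrices, and shift operators in higher rank, and again an analysis of broken curves. For symmetric quivers with potential, Cao, Okounkov, Zhou, and Zhou \cite{COZZ} replace that analysis by a smallness theorem, still within the theory of stable envelopes and Yangians. The $J$-function of $\Hilb_n$ is studied through the abelian/nonabelian correspondence in \cite{CKP}. The results of \cite{LL,Nes} for other surfaces take Theorem \ref{T1} as an input.

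Several of our tools are borrowed. Extracting the factor $\hbar$ from a deformation to an affine variety, and then counting dimensions, is the method of Braverman, Maulik, and Okounkov \cite{BMO}. The \'etale splitting of a stable map according to its support is used by J.~Li and W.-P.~Li \cite{LL}. The recursion behind (i) is a form of the divisor relation of Lee and Pandharipande \cite{LP}. Sorting fixed loci by the weight of $\psi$ goes back to Givental \cite{Giv}, and the cancellation of dual weights along a curve appears in \cite{MO}. To our knowledge, the use of (i) and (ii) to isolate a single map is new.

\section{The operator $\MM_D$}

\subsection{Fock space}

Let $\cF=\Q[\alpha_{-1},\alpha_{-2},\dots]$. For $k>0$, let $\alpha_{-k}$ act on $\cF$ by multiplication, and let $\alpha_k=k\,\partial/\partial\alpha_{-k}$. For a partition $\mu$ with $\ell(\mu)$ parts, put
$$
|\mu\ra=\frac1{\zz(\mu)}\prod_i\alpha_{-\mu_i}\,,\qquad
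\zz(\mu)=|\Aut(\mu)|\prod_i\mu_i\,.
$$

By Brian\c con's theorem \cite{Bri}, the subschemes of length $m$ supported at a given point form an irreducible variety of dimension $m-1$. Hence the subschemes having multiplicities $\mu_i$ at $\ell(\mu)$ distinct points form an irreducible stratum of $\Hilb_{|\mu|}$ of dimension $|\mu|+\ell(\mu)$. Let $V_\mu$ be its closure.

We use the theorem of Grojnowski and Nakajima \cite{Gro,Nak} in its equivariant form \cite{Nak2,Vas}. The assignment $|\mu\ra\mapsto[V_\mu]/\prod_i\mu_i$ is an isomorphism
\begin{equation}\label{fock}
\cF\otimes\Q[t_1,t_2]\ \cong\ \bigoplus_{n\ge0}H_T^*(\Hilb_n,\Q)\,,
\end{equation}
and the Poincar\'e pairing, defined by localization, is
\begin{equation}\label{pairing}
\la\mu\,|\,\nu\ra=\frac{(-1)^{|\mu|-\ell(\mu)}}{(t_1t_2)^{\ell(\mu)}}\,\frac{\delta_{\mu\nu}}{\zz(\mu)}\,.
\end{equation}

\subsection{Main theorem}

Degrees of curves are measured by $D$. The operator $\MM_D$ is defined by the equivariant genus $0$ Gromov--Witten invariants of $\Hilb_n$:
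$$
\MM_D=\sum_{d\ge0}q^d\,\MM_d\,,\qquad
\la\MM_d\,a\,|\,b\ra=\la a,D,b\ra_d\,.
$$

\begin{Theorem}[Okounkov--Pandharipande]\label{T1}
In terms of the isomorphism \eqref{fock},
\begin{multline*}
\MM_D=\hbar\sum_{k>0}\left(\frac k2\,\frac{(-q)^k+1}{(-q)^k-1}-\frac12\,\frac{(-q)+1}{(-q)-1}\right)\alpha_{-k}\alpha_k\\
+\frac12\sum_{k,l>0}\Big[t_1t_2\,\alpha_{k+l}\alpha_{-k}\alpha_{-l}-\alpha_{-k-l}\alpha_k\alpha_l\Big]\,.
\end{multline*}
\end{Theorem}

\begin{Corollary}[\cite{OP}]
Over the field $\Q(q,t_1,t_2)$, the quantum powers of $D$ span the equivariant quantum cohomology of $\Hilb_n$.
\end{Corollary}

At $q=0$, the theorem is Lehn's formula for the cup product with $D$,
\begin{equation}\label{lehn}
\MM_0=-\hbar\sum_{k>0}\frac{k-1}2\,\alpha_{-k}\alpha_k
+\frac12\sum_{k,l>0}\Big[t_1t_2\,\alpha_{k+l}\alpha_{-k}\alpha_{-l}-\alpha_{-k-l}\alpha_k\alpha_l\Big]\,,
\end{equation}
see \cite{Lehn}, and \cite{Nak2} for the equivariant setting. As in \cite{OP}, this classical result is assumed. After expanding in $q$, what we must prove for $d>0$ is
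\begin{equation}\label{goal}
\MM_d=\hbar\sum_{k>0}(-1)^d\big(1-k\,\delta_{k|d}\big)\,\alpha_{-k}\alpha_k\,,
\end{equation}
where $\delta_{k|d}$ is $1$ if $k$ divides $d$ and is $0$ otherwise.

\subsection{Fixed points}\label{sfixed}

The $T$-fixed points of $\Hilb_n$ are the monomial ideals $\cI_\lambda$, where $\lambda$ is a partition of $n$. The quotient by $\cI_\lambda$ has the basis $x^{j-1}y^{i-1}$, $(i,j)\in\lambda$. Thus $D$ restricts at $\cI_\lambda$ to $-c_\lambda$, where
$$
c_\lambda=\sum_{(i,j)\in\lambda}\big[(j-1)t_1+(i-1)t_2\big]\,.
$$
Each box of $\lambda$ contributes two tangent weights at $\cI_\lambda$,
\begin{equation}\label{tangent}
v=(\mathrm{arm}+1)\,t_1-\mathrm{leg}\cdot t_2\qquad\text{and}\qquad\hbar-v\,,
\end{equation}
see \cite[Chapter 5]{Nak}.

The ideals for which $1,x,\dots,x^{n-1}$ is a basis of the quotient are
\begin{equation}\label{chart}
\big(g(x),\ y-h(x)\big)\,,\qquad g\text{ monic of degree }n\,,\quad\deg h<n\,.
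\end{equation}
They form a $T$-invariant chart $\C^{2n}$ centered at $\cI_{(n)}$. The action on the chart is linear, with weights $t_1,\dots,nt_1$ on the coefficients of $g$, and with weight $t_2-kt_1$ on the coefficient of $x^k$ in $h$.

Modulo $\hbar$, we have $c_\lambda\equiv\kappa_\lambda t_1$, where $\kappa_\lambda=\sum_{(i,j)\in\lambda}(j-i)$ is the sum of the contents. For every partition $\nu\ne(n)$ of $n$,
\begin{equation}\label{gap}
\kappa_{(n)}-\kappa_\nu\ \ge\ n\,,\quad\text{with equality exactly when }\nu=(n-1,1)\,.
\end{equation}
Indeed, list the boxes of $\nu$ row by row and compare them with the boxes of $(n)$. The contents agree along the first row, and each later box loses at least $\nu_1+1$. The total loss is at least $(n-\nu_1)(\nu_1+1)=n+\nu_1(n-1-\nu_1)$.

\section{Proof of Theorem \ref{T1}}

\subsection{2-point functions}

Fix $d>0$. We write $H^T_*$ for equivariant Borel--Moore homology with rational coefficients, and count dimensions over $\C$.

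The Hilbert--Chow morphism $\rho:\Hilb_n\to\Sym^n\C^2$ is projective, and its target is affine. Hence every stable map lands in a fiber of $\rho$, and the evaluation maps of $\Mb_{0,2}(\Hilb_n,d)$ are proper. By the divisor equation,
\begin{equation}\label{Md}
\MM_d\,a=d\cdot\ev_{2*}\Big(\ev_1^*(a)\cap\big[\Mb_{0,2}(\Hilb_n,d)\big]^\vir\Big)\,.
\end{equation}
The virtual dimension is $2n-1$, so $\MM_d$ lowers the dimension of a class by $1$.

\subsection{Deformation}

\begin{Lemma}\label{Ldiv}
Let $Y=\Hilb_{n_1}\times\dots\times\Hilb_{n_\ell}$, and let $\beta=(d_1,\dots,d_\ell)$ be a multidegree with exactly $k$ nonzero entries. Then $[\Mb_{0,2}(Y,\beta)]^\vir$ is divisible by $\hbar^k$ in $H^T_*(\Mb_{0,2}(Y,\beta))$.
\end{Lemma}

\begin{proof}
Consider $n\times n$ matrices $B_1,B_2$, a column $\xi$ which is cyclic for them, a row $\eta$, and a scalar $s$, subject to
\begin{equation}\label{adhm}
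[B_1,B_2]+\xi\eta=s\cdot\mathrm{Id}\,.
\end{equation}
The group $GL_n$ acts freely on cyclic data, so its moment map, the left side of \eqref{adhm}, is a submersion there. The quotient of the space of solutions is therefore a smooth quasi-projective family over the $s$-line. Its central fiber is $\Hilb_n$ \cite[Theorem 2.1]{Nak}. The bundle $\cO/\cI$ extends to the family, and so does the $T$-action, with weights $t_1,t_2,0,\hbar,\hbar$ on $B_1,B_2,\xi,\eta,s$.

For $s\ne0$, every solution of \eqref{adhm} is cyclic: on the quotient of $\C^n$ by the submodule generated by $\xi$, we have $[B_1,B_2]=s\cdot\mathrm{Id}$, and taking traces shows that this quotient is zero. So the fiber over $s\ne0$, the Calogero--Moser space \cite{Wil}, is a free quotient of an affine variety by $GL_n$, and is affine.

Deform in this way the $k$ factors of $Y$ with $d_i\ne0$. Let $\Mb'\to\C^k$ be the moduli space of $2$-pointed genus $0$ maps of degree $\beta$ to the fibers, and let $\Mb=\Mb_{0,2}(Y,\beta)$. Affine varieties contain no complete curves, so the closed embedding $\iota:\Mb\to\Mb'$ is bijective. Hence $[\Mb']^\vir=\iota_*\zeta$ for some class $\zeta$. Deformation invariance \cite{BF} and the excess intersection formula give
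$$
[\Mb]^\vir=0^!\,[\Mb']^\vir=0^!\,\iota_*\zeta=\hbar^k\,\zeta\,,
$$
since $\hbar^k$ is the Euler class of the normal space of $0\in\C^k$.
\end{proof}

\subsection{Additivity}

\begin{Lemma}\label{Ladd}
There are rational numbers $\gamma_{k,d}$, with $\gamma_{1,d}=0$, such that on all of Fock space
$$
\MM_d=\hbar\sum_{k>0}\gamma_{k,d}\,\alpha_{-k}\alpha_k\,.
$$
\end{Lemma}

\begin{proof}
Let $\mu$ be a partition of $n$, and let $Z=\rho^{-1}(\rho(V_\mu))$. Since the sets $\ev_1^{-1}(Z)$ and $\ev_2^{-1}(Z)$ coincide, formula \eqref{Md} defines an operator on
$$
H^T_*(Z)=H_T^*(\Hilb_n,\Hilb_n\setminus Z)\,.
$$
The other strata of $Z$ are indexed by partitions with fewer parts, so $V_\mu$ is the only component of $Z$ of top dimension. By Lemma \ref{Ldiv}, $\MM_d[V_\mu]$ is $\hbar$ times a class of top dimension. Therefore
\begin{equation}\label{eigen1}
\MM_d[V_\mu]=\hbar\,r_\mu\,[V_\mu]\quad\text{in }H^T_*(Z)\,,\qquad r_\mu\in\Q\,.
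\end{equation}
We have $r_{(1)}=0$ because $\Hilb_1$ is affine. It suffices to prove $r_\mu=\sum_ir_{(\mu_i)}$, for then we may take $\gamma_{k,d}=r_{(k)}/k$.

Consider
$$
W=\prod_iV_{(\mu_i)}\ \subset\ Y=\prod_i\Hilb_{\mu_i}\,.
$$
As $W$ is a union of Hilbert--Chow fibers, formula \eqref{Md} for maps to $Y$ of total degree $d$ defines an operator $\MM_d^Y$ on $H^T_*(W)$. By Lemma \ref{Ldiv}, a multidegree with $k$ nonzero entries contributes to $\MM_d^Y[W]$ the product of $\hbar^k$ with a class of dimension $\dim W+k-1$. Such a class vanishes for $k>1$. For $k=1$, the moduli space, with its virtual class, is the product of the moduli space for one factor with the remaining factors of $Y$. Hence
\begin{equation}\label{eigen2}
\MM_d^Y[W]=\hbar\sum_ir_{(\mu_i)}\,[W]\quad\text{in }H^T_*(W)\,.
\end{equation}

Let $U\subset Y$ be the open set of tuples of pairwise disjoint subschemes. The inclusion $U\to Y$ and the union map $U\to\Hilb_n$ are base changes of \'etale maps to $\prod_i\Sym^{\mu_i}\C^2$ and to $\Sym^n\C^2$. Since stable maps lie in Hilbert--Chow fibers, $\Mb_{0,2}(U,d)$ and its obstruction theory are obtained by the same base changes. So both pull-backs to $U$ commute with the operators \eqref{Md}. The preimage of $Z$ in $U$ is $W\cap U$, and both $[V_\mu]$ and $[W]$ pull back to $[W\cap U]$. Comparing \eqref{eigen1} with \eqref{eigen2}, we find
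$$
\Big(r_\mu-\sum_ir_{(\mu_i)}\Big)\,\hbar\,[W\cap U]=0\quad\text{in }H^T_*(W\cap U)\,.
$$

Finally, the ideals $\big((x-i)^{\mu_i},y\big)$ define a point of $W\cap U$, which is nonsingular by the chart \eqref{chart} and is fixed by $1\times\C^*\subset T$. The class $\hbar\,[W\cap U]$ restricts there to $t_2$, so it is not zero.
\end{proof}

\subsection{A matrix element}

It remains to find $\gamma_{n,d}$ for $n\ge2$. From now on, congruences are taken in the local ring of $\Q[t_1,t_2]$ at the prime $(\hbar)$. Set
\begin{gather*}
\sa=[\cI_{(n)}]\,,\qquad\sfb=[\cI_{(n-1,1)}]\,,\qquad
K=(-1)^n\,\frac{(n!)^2}{n-1}\,t_1^{2n}\,,\\
\tau=c_{(n)}-c_{(n-1,1)}=(n-1)t_1-t_2\,,\qquad u=\tau/d\,.
\end{gather*}

\begin{Lemma}\label{Lschur}
We have $\ d\,\la\sa,\sfb\ra_d\equiv-\hbar\,K\,\gamma_{n,d}\mod\hbar^2$.
\end{Lemma}

\begin{proof}
The left side is $\la\MM_d\,\sa\,|\,\sfb\ra$. By Lemma \ref{Ladd}, it suffices to prove
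\begin{equation}\label{schur}
\la\alpha_{-k}\alpha_k\,\sa\,|\,\sfb\ra=K\,(\delta_{k,1}-\delta_{k,n})\,,\qquad1\le k\le n\,,
\end{equation}
after specializing to $t_1=-t_2=t$.

Identify $t\alpha_{-k}$ with the power sum $p_k$. Then \eqref{pairing} is $(-1)^n$ times the Hall inner product $(\ ,\ )$ on symmetric functions, and $\alpha_k/t$ is the Hall adjoint $p_k^\perp$ of $p_k$. By \eqref{lehn}, $-\MM_0/t$ is the cut-and-join operator
$$
\frac12\sum_{k,l>0}\big[p_kp_l\,p_{k+l}^\perp+p_{k+l}\,p_k^\perp p_l^\perp\big]\,,
$$
which has eigenvalue $\kappa_\lambda$ on the Schur function $s_\lambda$ by Frobenius' formula \cite{Gou,Mac}. The classes $\sa$ and $\sfb$ are eigenvectors with eigenvalues $\kappa_{(n)}$ and $\kappa_{(n-1,1)}$, and these are simple by \eqref{gap}. Both classes pair to $1$ with the unit $p_1^n/(n!\,t^n)$. In terms of the complete symmetric functions $h_m$, we conclude
$$
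\sa=(-t)^n\,n!\,h_n\,,\qquad
\sfb=(-t)^n\,\frac{n!}{n-1}\,(h_{n-1}h_1-h_n)\,.
$$
The operator $p_k^\perp$ is a derivation taking $h_m$ to $h_{m-k}$, where $h_m=0$ for $m<0$. So the left side of \eqref{schur} is
$$
K\,\big(h_{n-k}\,,\ h_{n-1-k}h_1+\delta_{k,1}h_{n-1}-h_{n-k}\big)\,.
$$
Since $(h_m,h_\lambda)=1$ for every partition $\lambda$ of $m$, equation \eqref{schur} follows.
\end{proof}

\subsection{Descendents}

Let $\psi$ be the equivariant first Chern class of the cotangent line at the first marking.

\begin{Lemma}\label{Lpsi}
For every polynomial $P$ with coefficients in $\Q[t_1,t_2]$,
$$
\la P(\psi)\,\sa,\sfb\ra_d\equiv P(u)\,\la\sa,\sfb\ra_d\mod\hbar^2\,.
$$
\end{Lemma}

\begin{proof}
The divisor equation and the genus $0$ topological recursion relation \cite[Chapter 10]{CK} evaluate the same $3$-point invariant in two ways:
\begin{align*}
\la\psi^{k+1}\sa,D,\sfb\ra_d&=d\,\la\psi^{k+1}\sa,\sfb\ra_d+\la\psi^kD\sa,\sfb\ra_d\\
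&=\la\psi^k\sa,D\sfb\ra_d+\sum_{0<d'<d}\la\psi^k\sa,\MM_{d'}\sfb\ra_{d-d'}\,.
\end{align*}
Since $\sa$ is supported at a point and $\ev_1$ is proper, these integrals involve no denominators. By Lemma \ref{Ldiv}, each term of the last sum has one factor of $\hbar$ from $\MM_{d'}\sfb$ and another from the virtual class in degree $d-d'$. As $D\sa=-c_{(n)}\sa$ and $D\sfb=-c_{(n-1,1)}\sfb$, we obtain
$$
d\,\la\psi^{k+1}\sa,\sfb\ra_d\equiv\tau\,\la\psi^k\sa,\sfb\ra_d\mod\hbar^2
$$
for every $k\ge0$.
\end{proof}

\subsection{Localization}

Consider the map
$$
f_d:\Pp\to\Hilb_n\,,\qquad z\mapsto\big(x^n,\ y-z^dx^{n-1}\big)\,,
$$
with markings $0$ and $\infty$, which are sent to $\cI_{(n)}$ and $\cI_{(n-1,1)}$. It is $T$-fixed, has degree $d$, and has $d$ automorphisms. The weight of $\psi$ at $f_d$ is $u$. As usual, it is a finite cover of $T$ which acts on the domain of a fixed map, so weights may be fractional.

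\begin{Lemma}\label{Lgap}
Let $f\in\Mb_{0,2}(\Hilb_n,d)$ be a $T$-fixed map sending the first marking to $\cI_{(n)}$, and let $w$ be the weight of $\psi$ at $f$. If $w\equiv u\mod\hbar$, then $f=f_d$.
\end{Lemma}

\begin{proof}
Let $C_1$ be the component of the domain containing the first marking, and let $d'\le d$ be its degree. Since $w\equiv nt_1/d$ is not zero, the torus acts nontrivially on $C_1$. By stability, $C_1$ is then not contracted, so $d'>0$. The other fixed point of $C_1$ is sent to some $\cI_\nu$. Computing $d'=\int_{C_1}f^*D$ by localization gives
$$
d'\,w=c_{(n)}-c_\nu\,.
$$
Reducing modulo $\hbar$, we find
$$
0<\kappa_{(n)}-\kappa_\nu=n\,d'/d\le n\,.
$$
By \eqref{gap}, we must have $d'=d$ and $\nu=(n-1,1)$, and hence $w=u$.

Any other component would be contracted, and only one marking is left to stabilize it. So the domain is $C_1=\Pp$, marked at its fixed points $0$ and $\infty$. In the chart \eqref{chart}, equivariance allows a term $z^m$ in a coordinate of $f$ only if the chart has weight $-mu$ in that direction. The only weight of the chart proportional to $\tau$ is $-\tau=-du$, on the coefficient of $x^{n-1}$ in $h$. Thus $f=f_d$ after rescaling $z$.
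\end{proof}

The virtual localization formula \cite{GP} is a finite sum over the connected components $F$ of the $T$-fixed locus of $\Mb_{0,2}(\Hilb_n,d)$:
$$
\la P(\psi)\,\sa,\sfb\ra_d=\sum_F\int_{[F]^\vir}\frac{P(\psi)\,\ev_1^*(\sa)\,\ev_2^*(\sfb)}{e(N_F^\vir)}\,.
$$
We need only consider components on which $\ev_1=\cI_{(n)}$. On each of them, $\psi$ is the sum of a constant weight $w_F$ and a nonequivariant class. Hence $(\psi-w_F)^m=0$ on $F$ for all large $m$. By Lemma \ref{Lgap}, $\{f_d\}$ is a component, and $w_F\not\equiv u\mod\hbar$ for all the others. Take
$$
P(\psi)=\prod_{F\ne\{f_d\}}(\psi-w_F)^m\,.
$$
Then only $f_d$ contributes, and
$$
\la P(\psi)\,\sa,\sfb\ra_d=P(u)\,\Cont(f_d)\,,
$$
where $\Cont(f_d)$ is the contribution of $f_d$ to $\la\sa,\sfb\ra_d$. The factor $P(u)$ is not divisible by $\hbar$. After cancelling it in Lemma \ref{Lpsi}, we have
\begin{equation}\label{onemap}
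\la\sa,\sfb\ra_d\equiv\Cont(f_d)\mod\hbar^2\,.
\end{equation}

\subsection{The contribution of $f_d$}

\begin{Lemma}\label{Lcont}
We have $\ d\,\Cont(f_d)\equiv-\hbar\,K\,(-1)^d\big(1-n\,\delta_{n|d}\big)\mod\hbar^2$.
\end{Lemma}

\begin{proof}
Let $E=f_d^*\,T_{\Hilb_n}$. By \eqref{tangent}, the weights of the fibers $E_0$ and $E_\infty$ are the weights $v$ in the following table, together with their partners $\hbar-v$:
$$
\begin{array}{c|c|c}
E_0&E_\infty&\text{degree}\\ \hline
t_1,\dots,(n-2)t_1&t_1,\dots,(n-2)t_1&0\\
-\tau&\tau&2d\\
t_1-\tau&t_1&d
\end{array}
$$
The last column is the degree of an equivariant line bundle on $\Pp$ with the given weights at $0$ and $\infty$. By localization on $\Pp$, the character of $H^0(E)-H^1(E)$ depends only on $E_0$ and $E_\infty$. We may thus compute it as if $E$ were the sum of these line bundles and of their duals twisted by $\hbar$. The weights occurring with a plus sign are
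$$
kt_1,\ \hbar-kt_1\quad(1\le k\le n-2)\,,\qquad ju\quad(|j|\le d)\,,\qquad t_1-ju\quad(0\le j\le d)\,,
$$
and those occurring with a minus sign are
$$
\hbar-ju\quad(|j|<d)\,,\qquad t_2+ju\quad(0<j<d)\,.
$$

The weight $0$ occurs once, with a plus sign. As in the proof of Lemma \ref{Lgap}, the chart \eqref{chart} shows that the invariant sections of $E$ form a line, which is given by rescaling $z$. So $H^1(E)$ has no invariants, and $f_d$ is a reduced, unobstructed point of the fixed locus. Its contribution is $1/d$ times $e(E_0)\,e(E_\infty)$ divided by the Euler class of the moving part of $H^0(E)-H^1(E)$. After cancellation,
\begin{multline*}
d\,\Cont(f_d)=\hbar\cdot\bigg[(\hbar^2-\tau^2)\,(n-1)t_1t_2\prod_{k=1}^{n-2}kt_1(\hbar-kt_1)\bigg]\\
\times\prod_{0<|j|<d}\frac{\hbar-ju}{ju}\ \prod_{0<j<d}\frac{t_2+ju}{t_1-ju}\,.
\end{multline*}

The expression in square brackets is $K$ modulo $\hbar$. In each of the $3(d-1)$ fractions, the numerator and the denominator add up to $\hbar$. So a fraction is $-1$ modulo $\hbar$ unless its denominator is divisible by $\hbar$. The only exception arises when $n$ divides $d$, for $j=d/n$ in the last product. There the denominator is $\hbar/n$, and the fraction equals $n-1$. The product of all the fractions is therefore $(-1)^{d-1}(1-n\,\delta_{n|d})$ modulo $\hbar$.
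\end{proof}

Lemma \ref{Lschur}, congruence \eqref{onemap}, and Lemma \ref{Lcont} together give
$$
\gamma_{n,d}=(-1)^d\big(1-n\,\delta_{n|d}\big)
$$
for $n\ge2$. For $n=1$, both sides vanish. By Lemma \ref{Ladd}, this is \eqref{goal}, and Theorem \ref{T1} follows. \qed

\section{Proof of the Corollary}

As in \cite{OP}, we show that $\MM_D$ has distinct eigenvalues by specializing the parameters. At $t_2=0$, the operator is triangular when partitions are ordered by length. Its diagonal entries are
$$
t_1\sum_i\mu_i\,g_{\mu_i}(q)\,,
$$
where $g_k(q)$ is the coefficient of $\hbar\,\alpha_{-k}\alpha_k$ in Theorem \ref{T1}. We have $g_1=0$. The functions $g_2,g_3,\dots$ are linearly independent, since $g_k$ is the first of them to have a pole where $-q$ is a primitive $k$-th root of unity. Hence different partitions of $n$ give different diagonal entries.

The minimal polynomial of $\MM_D$ over $\Q(q,t_1,t_2)$ thus has degree equal to the rank of $H^*_T(\Hilb_n,\Q)$, and the quantum powers of $D$ span. \qed

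\end{document}
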